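\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}

\title{\textbf{Regularity of $\sigma_k$ Green's functions near their poles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Nguyen asked whether the Green's function of a fully nonlinear Yamabe problem is smooth near its poles. For the cone $\Gamma_k$ with $2\le k<n/2$, we prove that it is if $n\le6k$, and in all dimensions if the Weyl tensor or its first derivative is nonzero at the pole. In general the answer is negative: we construct counterexamples for all $k\ge3$ and $n\ge C_0k$, where $C_0$ is an absolute constant.
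\end{abstract}

\section{Introduction}

For a real symmetric $n\times n$ matrix $N$, write $\sigma_j(N)$ for the $j$th elementary symmetric function of its eigenvalues, and put
\[
\Gamma_k=\{N:\sigma_1(N)>0,\dots,\sigma_k(N)>0\}.
\]
Throughout, $2\le k<n/2$. Let $(M^n,g)$ be a smooth closed Riemannian manifold whose Schouten tensor
\[
A_g=\frac1{n-2}\Big(\Ric_g-\frac{R_g}{2(n-1)}g\Big)
\]
lies in $\Gamma_k$ in orthonormal frames. Given a nonempty finite set $\mathcal P\subset M$ and numbers $c_p>0$, a Green's function is a positive function $u$ for which $g_u=u^{4/(n-2)}g$ satisfies
\begin{equation}\label{eq:green}
\begin{cases}
A_{g_u}\in\partial\Gamma_k&\text{in }M\setminus\mathcal P,\\
d_g(x,p)^{n-2}u(x)\to c_p&\text{as }x\to p\in\mathcal P.
\end{cases}
\end{equation}
In particular $\sigma_k(A_{g_u})=0$, so the equation is degenerate elliptic.

The corresponding object for $k=1$ is the Green's function of the conformal Laplacian. Its expansion at the pole contains the Weyl tensor and the mass, and it enters the solution of the Yamabe problem; see \cite{LP}. For $k\ge2$, problem \eqref{eq:green} comes from the blow-up analysis of the $\sigma_k$-Yamabe equation introduced by Viaclovsky \cite{V}. Li and Nguyen \cite{LNB} obtained Harnack inequalities and B\^ocher theorems for it on flat backgrounds.

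On a general manifold, Li and Nguyen \cite[Theorem~1.2]{LN} proved that \eqref{eq:green} has exactly one continuous viscosity solution. It belongs to $C^{1,1}_{\rm loc}(M\setminus\mathcal P)$ and satisfies the equation almost everywhere. This is the solution studied here. They also announced an improved estimate at the poles for $u$ and $\nabla u$ \cite[Theorem~1.4]{LN}. Their improved estimate for $\nabla^2u$ requires the cone to contain $\diag(1,0,\dots,0)$ in its interior, which excludes $\Gamma_k$. For $k=2$, Deng and Lu \cite{DL} recently developed asymptotic expansions at the poles, whose form depends on the dimension. The leading terms found below may overlap with theirs when $k=2$. We claim no priority for those terms and do not use their results.

Motivated by Lempert's theorem on the homogeneous complex Monge--Amp\`ere equation \cite{Le}, Li and Nguyen asked whether the Green's function is smooth in a punctured neighborhood of each pole, at least for $\Gamma_2$ \cite[Question~1.5]{LN}. They asked as well whether the improved Hessian estimate holds for $\Gamma_k$. Our first theorem gives both conclusions in low dimensions, and for generic metrics in every dimension. Set
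\[
\mu=\frac nk-2>0,\qquad F(N)=\Big(\frac{\partial\sigma_k}{\partial N_{ij}}(N)\Big).
\]

\begin{theorem}\label{thm:main}
Let $u$ solve \eqref{eq:green} and let $p\in\mathcal P$. Assume one of the following:
\begin{enumerate}
\item[\rm(a)] $n\le6k$;
\item[\rm(b)] the Weyl tensor satisfies $|W_g(p)|+|\nabla W_g(p)|>0$;
\item[\rm(c)] some smooth metric conformal to $g$ has components $\delta_{ij}+O(|x|^\mu)$ in a chart centered at $p$.
\end{enumerate}
Then $u$ is smooth in a punctured neighborhood of $p$. There, for some $\kappa>0$ and all $l\ge0$,
\begin{equation}\label{eq:est}
\big|\nabla^l\big(u-c_p\,d_g(\cdot,p)^{2-n}\big)\big|\le C_l\,d_g(\cdot,p)^{2-n-l+\kappa}.
\end{equation}
Moreover, either $g_u$ is Ricci-flat near $p$, or there is $\theta>0$ such that
\begin{equation}\label{eq:gap}
F(A_{g_u})\ge\theta\,\big(\tr F(A_{g_u})\big)I>0\qquad\text{near }p.
\end{equation}
\end{theorem}

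Condition (c) holds if $g$ is conformally flat near $p$. The Ricci-flat alternative occurs on the round sphere with one pole. Our second theorem shows that the smoothness question has a negative answer in general, and that for $k\ge3$ the bound in (a) has the right order in $k$.

\begin{theorem}\label{thm:counter}
There is an absolute constant $C_0$ with the following property. If $k\ge3$ and $n\ge C_0k$, there are smooth metrics on $S^n$, arbitrarily $C^\infty$-close to the round one, and a point $p$, such that the Green's function with the single pole $p$ is not smooth in any punctured neighborhood of $p$.
\end{theorem}

Two points are left open. We do not find the exact dimension at which smoothness first fails for $k\ge3$. For $k=2$ we do not decide smoothness when $n\ge13$ and both (b) and (c) fail; see Remark~\ref{rem:two}.

The proof of Theorem~\ref{thm:main} rests on an idea of Qiu and Yan \cite{QY}, who proved boundary smoothness of $k$-Hessian eigenfunctions. The equation $\sigma_k=0$ loses ellipticity only at positive semidefinite matrices of low rank. They classify the blow-up limits, show that these avoid such matrices, and return to the solution by Savin's small perturbation theorem \cite{S}. Two examples show the two kinds of behavior.

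\begin{example}\label{ex:radial}
For a unit vector $e$, let $N_e=I-\frac nk\,e\otimes e$. Then
$\sigma_j(N_e)=\binom{n-1}{j-1}(\frac nj-\frac nk)$, so $N_e\in\partial\Gamma_k$. For $e=e_n$,
\[
F(N_e)=\binom{n-1}{k-1}\diag\Big(\frac{n-k}{k(n-1)},\dots,\frac{n-k}{k(n-1)},1\Big)>0.
\]
With $r=|y|$ and $\hat y=y/r$, the function $\psi_*=-r^{-\mu}$ has $D^2\psi_*=\mu r^{-\mu-2}N_{\hat y}$. Thus $\sigma_k(D^2\psi)=0$ is elliptic along $\psi_*$.
\end{example}

\begin{example}
Every convex $C^{1,1}$ function of $y_1$ alone has $D^2\psi\in\partial\Gamma_k$ almost everywhere. Such a function can be arbitrarily small without being $C^2$.
\end{example}

The difficulty at a pole is that $g_u$ is asymptotically flat, so its Schouten tensor tends to the vertex of the cone. There is also no boundary condition to supply the positive tangential block used in \cite{QY}. We instead show that the radial entry of the Schouten tensor, divided by its true size, has a negative limit.

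Let $d$ be the order to which the background agrees with the flat metric at $p$. If $d<\mu$, the limit is a homogeneous function $\psi$ determined by the background. For $d\le3$ its radial entry is a positive multiple of $\psi$, and $\psi<0$ by the strong maximum principle. If $d\ge\mu$, a monotonicity formula identifies the limit with Example~\ref{ex:radial}. For Theorem~\ref{thm:counter} we take $d=7$ and force the Schouten tensor to be semidefinite on part of a plane of symmetry. A smooth solution cannot pass from that part to the rest of the plane.

Section~\ref{sec:alg} contains the matrix lemmas. Section~\ref{sec:limits} studies the limits at a pole, and Section~\ref{sec:completion} deduces Theorem~\ref{thm:main}. The counterexamples are in Section~\ref{sec:counter}.

\section{Algebraic preliminaries}\label{sec:alg}

We use the following standard facts; see \cite{W}. The cone $\Gamma_k$ is convex and stable under adding positive semidefinite matrices, and $\ov\Gamma_k=\{\sigma_j\ge0,\ 1\le j\le k\}$. For $N,N'\in\ov\Gamma_k$,
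\begin{equation}\label{eq:newton}
\tr F(N)=(n-k+1)\sigma_{k-1}(N),\quad
\langle F(N),N\rangle=k\sigma_k(N),\quad
\langle F(N),N'\rangle\ge0.
\end{equation}
The restriction of $N\in\ov\Gamma_k$ to a hyperplane lies in $\ov\Gamma_{k-1}$. Since $2\sigma_2(N)=(\tr N)^2-|N|^2$,
\begin{equation}\label{eq:trace}
|N|\le\tr N\qquad(N\in\ov\Gamma_2).
\end{equation}

Let $G(N)=\sup\{t:N-tI\in\Gamma_k\}$. This is the smallest root of the real-rooted polynomial $t\mapsto\sigma_k(N-tI)$, and it vanishes exactly on $\partial\Gamma_k$. The function $G$ is nondecreasing and positively homogeneous, and
\[
G(N+tI)=G(N)+t,\qquad G(N+N')\ge G(N)+G(N'),\qquad G(N)\le\tfrac1n\tr N.
\]
Hence $G$ is $1$-Lipschitz in the operator norm and $G(N)\le-G(-N)$.

If $V=V(r)$ and $V''\ge V'/r$, then $-D^2V$ is a multiple of $I$ plus a nonnegative multiple of $N_{\hat y}$. Also $-e\otimes e=\frac kn(N_e-I)$. This gives
\begin{equation}\label{eq:radial}
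G(-D^2V)=-\frac kn\Big(V''+\frac{\mu+1}rV'\Big),\qquad G(-e\otimes e)=-\frac kn.
\end{equation}
In particular, $G(-D^2r^{-\gamma})=\frac kn\gamma(\mu-\gamma)r^{-\gamma-2}$ for $\gamma>0$.

The first lemma is contained in \cite[Theorem~2.5]{TWX} and \cite[Lemma~2.1]{QY}. We give a short proof.

\begin{lemma}\label{lem:elliptic}
If $N\in\partial\Gamma_k$ has a negative eigenvalue, then $F(N)>0$. Consequently $G$ is smooth near $N$, and $DG(N)=F(N)/\tr F(N)$.
\end{lemma}

\begin{proof}
Let $N=\diag(\lambda_1,\dots,\lambda_n)$ and suppose that $F^{11}(N)=\sigma_{k-1}(\lambda_2,\dots,\lambda_n)=0$. Since $\sigma_k(N)=0$, also $\sigma_k(\lambda_2,\dots,\lambda_n)=0$. So $\pi(t)=\prod_{i\ge2}(1+\lambda_it)$ satisfies $\pi^{(k-1)}(0)=\pi^{(k)}(0)=0$.

By Rolle's theorem, a multiple root of the derivative of a nonconstant real-rooted polynomial is a multiple root of the polynomial. As $\pi(0)=1$, we must have $\pi^{(k-1)}\equiv0$. Thus $N$ has rank at most $k-1$, and $\sigma_j(N)\ge0$ for every $j\le n$. Then $\det(tI+N)>0$ for $t>0$, so $N\ge0$, a contradiction. The last assertion follows from the implicit function theorem.
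\end{proof}

Put $T(N)=(\tr N)I-N$ and $q=n-n/k=n-2-\mu$. The inequality in (i) below is a form of the Ricci bound of Guan, Viaclovsky and Wang \cite{GVW}.

\begin{lemma}\label{lem:T}
{\rm(i)} If $N\in\ov\Gamma_k$ and $|e|=1$, then $T(N)\ge0$ and $q\,T(N)(e,e)\le\tr T(N)$. Equality holds only if $N$ is a nonnegative multiple of $N_e$.

{\rm(ii)} If $X$ is a symmetric $(n-1)\times(n-1)$ matrix, $\ell>0$ and $X\oplus(-\ell)\in\ov\Gamma_k$, then $G(X\oplus0)\ge\ell/n$.
\end{lemma}

\begin{proof}
(i) Nonnegativity follows from \eqref{eq:trace}. Take $e=e_n$. Let $X$ be the upper block of $N$, which we diagonalize, and write $\tr X=(n-1)\beta$. Then
\[
\tr T(N)-q\,T(N)(e,e)=(n-1)\Big(N_{nn}+\frac{n-k}k\beta\Big).
\]
Adding a large multiple of $N_e$ leaves this unchanged, so we may assume $X>0$. Now
\[
0\le\sigma_k(N)=\sigma_k(X)+N_{nn}\sigma_{k-1}(X)-\sum_{i<n}\sigma_{k-2}(X|i)N_{in}^2,
\]
where $X|i$ omits the $i$th eigenvalue. The Newton--Maclaurin inequalities give $\sigma_k(X)\le\frac{n-k}k\beta\,\sigma_{k-1}(X)$, with equality only for $X=\beta I$. Both claims follow.

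(ii) By approximation, assume $N(0):=X\oplus(-\ell)\in\Gamma_k$. Let $N(t)=N(0)+t(n\,e_n\otimes e_n-I)$ for $0\le t\le\ell/n$. Its last entry is negative. So, as long as $N(t)\in\Gamma_k$, we have $\sigma_{k-1}(N(t))\le F^{nn}(N(t))$, and hence
$\frac d{dt}\sigma_k(N(t))=nF^{nn}-\tr F\ge0$.
The path therefore stays in $\Gamma_k$. It ends at $(X\oplus0)-\frac\ell nI$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: limits at a pole}\label{sec:limits}

\subsection{Inversion and dilation}\label{sec:dilation}

The equation concerns only the metric $g_u$, so we may replace $g$ by a conformal metric. Suppose that, in a chart centered at $p$,
\begin{equation}\label{eq:taylor}
g=I+H(x)+O(|x|^{d+1}),
\end{equation}
where the entries of $H$ are homogeneous polynomials of degree $d\ge1$, possibly zero. Put $y=x/|x|^2$ and $r=|y|$. In these coordinates, $\tilde g=|x|^{-4}g$ satisfies
\[
\tilde g=I+\tilde H+O(r^{-d-1}),\qquad A_{\tilde g}=S+O(r^{-d-3}),
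\]
and each derivative improves the errors by $r^{-1}$. Here
\[
\tilde H=r^{-2d}(I-2\hat y\otimes\hat y)H(y)(I-2\hat y\otimes\hat y),
\]
and $S$ is the linearized Schouten tensor of $\tilde H$. It is homogeneous of degree $-d-2$.

After multiplying $u$ by a constant, $g_u=e^{-2\phi}\tilde g$ for $r\ge s_0$, with $\phi\to0$ at infinity. The equation becomes
\begin{equation}\label{eq:phi}
G(\cA[\phi])=0,\qquad
\cA[v]=\tilde g^{-1/2}\Big(A_{\tilde g}+\nabla^2_{\tilde g}v+dv\otimes dv-\tfrac12|dv|_{\tilde g}^2\,\tilde g\Big)\tilde g^{-1/2}.
\end{equation}
We begin with radial barriers, as in \cite{LN}. Let $\Lambda(s)=\sup_{s_0\le r\le s}r^\mu|\phi|$.

\begin{lemma}\label{lem:decay}
{\rm(i)} If $0<\gamma<\mu$ and $\gamma\le d$, then $|\phi|\le Cr^{-\gamma}$.

{\rm(ii)} If $d\ge\mu$, then $\Lambda(s')\le\Lambda(s)+C\big(1+\log(s'/s)\big)$ for $s'\ge s$ and $s$ large.
\end{lemma}

\begin{proof}
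Suppose that $V>0$ is smooth, $G(\cA[-V])>0>G(\cA[V])$ for $r\ge s$, and $|\phi|\le V$ for $r=s$. Then $|\phi|\le V$ for $r\ge s$, since a positive maximum of $\pm\phi-V$ would contradict \eqref{eq:phi}. If $V\le1$ is radial and $r|V'|+r^2|V''|\le CV$, then
\begin{equation}\label{eq:error}
r^2\big|\cA[\pm V]\mp D^2V\big|\le C'(r^{-d}+V^2).
\end{equation}

For (i), take $V=\eta(r/s)^{-\gamma}$. By \eqref{eq:radial}, $r^2G(-D^2V)=cV$ with $c>0$. This dominates \eqref{eq:error} if we choose $\eta$ small and then $s$ large. We also take $s$ so large that $|\phi|\le\eta$ for $r=s$.

For (ii), take
\[
V=r^{-\mu}\big(\Lambda(s)+2K/\mu+K\log(r/s)\big).
\]
For $r\ge s$ we have $V''\ge V'/r$ and $r^2G(-D^2V)=\frac kn\mu Kr^{-\mu}$. The constant $C'$ does not depend on $K$ or $s$, so we may fix $K$ with $\frac kn\mu K>2C'$. By (i), $\Lambda(s)\le Cs^{\mu/3}$. Hence $V^2\le r^{-\mu}$ for $r\ge s$ once $s$ is large, and $V$ is a barrier.
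\end{proof}

For $s$ large and $\eps>0$, the function $\psi(y)=\phi(sy)/\eps$ solves
\begin{equation}\label{eq:scaled}
G\Big(B(y)\big(D^2\psi+E(y,D\psi)\big)B(y)\Big)=0,\qquad B(y)=\tilde g(sy)^{-1/2}.
\end{equation}
The matrix $E(y,\zeta)$ is a quadratic polynomial in $\zeta$. On compact subsets of $\R^n\setminus\{0\}$,
\begin{equation}\label{eq:coeff}
B=I+O(s^{-d}),\qquad
E=\frac{s^{-d}}\eps\big(S+O(s^{-1})\big)+O(s^{-d}|\zeta|)+O(\eps|\zeta|^2),
\end{equation}
and the same bounds hold for all $y$-derivatives of the coefficients. The next estimate uses the doubling method of Ishii and Lions \cite{IL}.

\begin{lemma}\label{lem:gradient}
For large $r=|y|$, we have $r|D\phi(y)|\le C\big(r^{-d}+\sup_{B_{r/2}(y)}|\phi|\big)$.
\end{lemma}

\begin{proof}
Take $s=r$, let $\eps$ be the quantity in parentheses, and put $y_0=\hat y$. Then $|\psi|\le1$ on $B_{1/2}(y_0)$, and $\eps\to0$ as $r\to\infty$. With $\omega(t)=t-t^2/4$, consider
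\[
\Phi(x,z)=\psi(x)-\psi(z)-L\omega(|x-z|)-32|x-y_0|^2,\qquad x,z\in\ov B_{1/2}(y_0).
\]
It suffices to prove $\Phi\le0$ for a fixed large $L$, whenever $\eps\le L^{-2}$.

A positive maximum is attained at interior points with $t=|x-z|>0$. Let $e=(x-z)/t$. Since $\Phi$ is $C^{1,1}$ near $(x,z)$, Jensen's lemma \cite[Lemma~A.3]{CIL} gives limits $X,Y$ of Hessians of $\psi$ which satisfy \eqref{eq:scaled} at $x,z$ respectively, and
\begin{equation}\label{eq:sums}
X(\xi,\xi)-Y(\eta,\eta)\le-\frac L2\big((\xi-\eta)\cdot e\big)^2+\frac Lt\big|(\xi-\eta)^\perp\big|^2+64|\xi|^2
\end{equation}
for all $\xi,\eta$. Here $\perp$ denotes the component orthogonal to $e$. At both points $|D\psi|\le L+32$, so $|E|\le C$ with $C$ independent of $L$. Let $\tilde X,\tilde Y\in\partial\Gamma_k$ be the corresponding arguments of $G$ in \eqref{eq:scaled}. Choose a unit vector $\tilde e$ with $B(x)\tilde e$ parallel to $e$.

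Taking $\xi=B(x)\tilde e$ and $\eta=0$ gives $\tilde X(\tilde e,\tilde e)\le-L/4$ for large $L$. Let $X'$ be the restriction of $\tilde X$ to $\tilde e^\perp$. Averaging $\tilde X$ with its reflection across $\tilde e^\perp$ shows that $X'\oplus(-L/4)\in\ov\Gamma_k$.

For $v\in\R^n$ with projection $v'$ onto $\tilde e^\perp$, now take $\xi=B(x)v'$ and $\eta=B(z)v$. Then $|(\xi-\eta)^\perp|\le C\eps t|v|$, and \eqref{eq:sums} gives $\tilde Y\ge(X'\oplus0)-CI$. By Lemma~\ref{lem:T}(ii),
\[
0=G(\tilde Y)\ge\frac L{4n}-C.
\]
This is false for large $L$.
\end{proof}

Fix $0<\kappa<\min\{1,\mu\}$. The two lemmas imply, in the coordinates $y$,
\begin{equation}\label{eq:AF}
|g_u-I|+r|\partial g_u|\le Cr^{-\kappa}.
\end{equation}

Now suppose that
\begin{equation}\label{eq:sequence}
s_j\to\infty,\qquad 0<\eps_j\le Cs_j^{-\kappa},\qquad s_j^{-d}/\eps_j\to\vartheta\in[0,\infty),
\end{equation}
and that the functions $\psi_j=\phi(s_j\,\cdot)/\eps_j$ are locally uniformly bounded in $\R^n\setminus\{0\}$. By Lemma~\ref{lem:gradient}, so are their gradients. A subsequence converges locally uniformly to a locally Lipschitz viscosity solution of
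\begin{equation}\label{eq:limit}
G(D^2\psi+\vartheta S)=0\qquad\text{in }\R^n\setminus\{0\}.
\end{equation}
The normalized Schouten tensors $N_j=D^2\psi_j+E(y,D\psi_j)$ converge in distributions to $N:=D^2\psi+\vartheta S$. By \eqref{eq:trace} and \eqref{eq:coeff}, $|N_j|\le2\tr N_j$ on compact sets for large $j$. So they converge weakly as measures, and $N$ is a measure with values in $\ov\Gamma_k$.

We call the limit \emph{regular} if $\psi$ is smooth and $N(\hat y,\hat y)<0$ everywhere. By Lemma~\ref{lem:elliptic}, a regular limit has $F(N)>0$.

\subsection{Classification when $d<\mu$}

Here we take $\eps_j=s_j^{-d}$. Then $\vartheta=1$, and $|\psi|\le Cr^{-d}$ by Lemma~\ref{lem:decay}(i).

\begin{lemma}\label{lem:comparison}
Let $d<\mu$, and let $v,w$ be continuous on $\R^n\setminus\{0\}$ with $|v|+|w|\le Cr^{-d}$. Suppose that $D^2v+S$ is a $\ov\Gamma_k$-valued measure and that $G(D^2w+S)\le0$ in the viscosity sense. Then $v\le w$.
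\end{lemma}

\begin{proof}
Let $V=r^{-\gamma_1}+r^{-\gamma_2}$ with $0<\gamma_1<d<\gamma_2<\mu$, and let $\delta>0$. The function $v-\delta V-w$ is negative near $0$ and near infinity. Suppose it is positive somewhere. For a sufficiently fine mollification $\bar v$ of $v$, the function $\bar v-\delta V-w$ then has an interior maximum in a fixed compact annulus.

The sum of $D^2\bar v$ and the mollification of $S$ lies in $\ov\Gamma_k$, and $G(-D^2V)>0$. Hence $G(D^2(\bar v-\delta V)+S)>0$ on that annulus. This contradicts the inequality for $w$. Finally let $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:weyl}
Let $d<\mu$, and suppose that
\begin{equation}\label{eq:S}
\tr S=0,\qquad S(\hat y,\hat y)=0,\qquad S\not\equiv0.
\end{equation}
Then every limit with $\eps_j=s_j^{-d}$ is regular.
\end{proposition}

\begin{proof}
Comparing $\psi$ with $t^d\psi(t\,\cdot)$ shows that $\psi$ is homogeneous of degree $-d$. Since $G(S)\le\frac1n\tr S=0$, comparison with $w=0$ gives $\psi\le0$. Also $\Delta\psi=\tr N\ge0$. If $\psi$ vanished somewhere, it would vanish identically. Then $S\in\ov\Gamma_k$, and \eqref{eq:trace} would force $S\equiv0$. Therefore $\psi<0$.

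To bound second derivatives we average over symmetries, in the manner of Bedford and Taylor \cite{BT}. Let $R_t$ be the rotation by the angle $t$ in any $2$-plane. Then $|R_t^*S+R_{-t}^*S-2S|\le Ct^2r^{-d-2}$. By convexity of the cone and \eqref{eq:radial},
\[
v=\tfrac12(\psi\circ R_t+\psi\circ R_{-t})-C't^2r^{-d}
\]
satisfies the hypothesis of Lemma~\ref{lem:comparison} for a fixed large $C'$. Thus $v\le\psi$, so $\psi$ is uniformly semiconcave along great circles. By homogeneity, $\psi$ is locally semiconcave. Since it is also subharmonic, $\psi\in C^{1,1}_{\rm loc}$. Moreover,
\[
N(\hat y,\hat y)=\partial_r^2\psi=d(d+1)r^{-2}\psi<0.
\]

On a compact annulus, $N$ therefore takes almost all its values in a compact set $\mathcal K\subset\partial\Gamma_k$ of matrices with a negative eigenvalue. Following \cite[Section~4.1]{QY}, define
\[
\widehat F(X)=\min_{Y\in\mathcal K}\langle F(Y),X\rangle.
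\]
This operator is concave, and it is uniformly elliptic by Lemma~\ref{lem:elliptic}. By \eqref{eq:newton}, $\widehat F(D^2\psi+S)=0$ almost everywhere, hence in the viscosity sense. The Evans--Krylov theorem in the form of \cite[Theorems~6.6 and~8.1]{CC} gives $\psi\in C^{2,\alpha}_{\rm loc}$. Schauder theory for the elliptic equation $\sigma_k(D^2\psi+S)=0$ then gives smoothness.
\end{proof}

\begin{lemma}\label{lem:normal}
If $d\in\{2,3\}$, $H\ne0$, $H(x)x=0$ and $\tr H=0$, then \eqref{eq:S} holds.
\end{lemma}

\begin{proof}
Let $v=\Div H$. Differentiating $Hy=0$ gives $y\cdot v=0$ and $(\Delta H)y=-2v$. For an affine function $\ell$, two integrations by parts give
\[
\int_{B_1}\ell\,\Div v=\int_{\partial B_1}\big(\ell\,y\cdot v-H(y,D\ell)\big)=0.
\]
Since $\Div v$ is itself affine, it vanishes.

We have $\tilde H=r^{-2d}H$ and $\Div\tilde H=r^{-2d}v$. So the linearized scalar curvature $\Div\Div\tilde H$ is zero, and the formula for the linearized Ricci tensor gives
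\[
2(n-2)r^{2d+2}S=2d(n-2)H-2d(y\otimes v+v\otimes y)+r^2(Dv+Dv^T-\Delta H).
\]
The right side is trace-free and maps $y$ to $-d\,r^2v$. This proves the first two identities in \eqref{eq:S}.

If $S\equiv0$, then $v=0$ and $r^2\Delta H=2d(n-2)H$. Applying $\Delta$ gives $(d-1)(n-4)\Delta H=0$. As $n\ge5$, we get $\Delta H=0$ and then $H=0$.
\end{proof}

\subsection{Classification when $d\ge\mu$}

Let $T=(\tr_{g_u}A_{g_u})g_u-A_{g_u}$. This is a multiple of the Einstein tensor, whose flux through large spheres is a classical expression for the mass; see \cite{H}. The contracted Bianchi identity gives
\begin{equation}\label{eq:bianchi}
\int\langle T,\nabla X\rangle\,dv_{g_u}=0
\end{equation}
for compactly supported $C^1$ vector fields $X$. It holds for our $C^{1,1}$ metric, since $\phi$ can be approximated by smooth functions in $C^1_{\rm loc}\cap W^{2,1}_{\rm loc}$.

Choose $0\le\chi\in C_c^\infty((1,2))$ with $\mu(n-1)|S^{n-1}|\int\chi(t)t^{q-1}dt=1$, and set
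\[
\Theta(s)=s^{-q}\int\chi(r/s)\,T(\nabla r,\nabla r)\,dv_{g_u}\ge0.
\]
The following computation is modeled on the monotonicity formula for stationary varifolds.

\begin{lemma}\label{lem:flux}
For $s'\ge s$ and $s$ large, $\Theta(s')\ge(1-Cs^{-\kappa})\Theta(s)$. Either $A_{g_u}=0$ for large $r$, or $\Theta$ has a limit $\Theta_\infty\in(0,\infty]$.
\end{lemma}

\begin{proof}
By \eqref{eq:AF}, $\nabla^2(r^2/2)=g_u+O(r^{-\kappa})$ and $|\nabla r|=1+O(r^{-\kappa})$. Insert $X=\chi(r/s)\,r\nabla r$ in \eqref{eq:bianchi}. Using Lemma~\ref{lem:T}(i), we find
\begin{equation}\label{eq:mono}
s\Theta'+q\Theta=\big(1+O(s^{-\kappa})\big)s^{-q}\int\chi(r/s)\tr T\,dv_{g_u}\ge(1-Cs^{-\kappa})\,q\Theta.
\end{equation}
So $e^{-C's^{-\kappa}}\Theta(s)$ is nondecreasing. If $\Theta$ vanishes for all large $s$, then \eqref{eq:mono} gives $\tr T=0$, and \eqref{eq:trace} gives $A_{g_u}=0$.
\end{proof}

\begin{proposition}\label{prop:mass}
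Let $d\ge\mu$, and suppose that the second alternative of Lemma~\ref{lem:flux} holds. For every sequence $s_j\to\infty$ there are $\eps_j$ as in \eqref{eq:sequence} such that a subsequence of $\psi_j$ has a regular limit.
\end{proposition}

\begin{proof}
For any limit, the weak convergence of $N_j$ and $q=n-2-\mu$ imply
\begin{equation}\label{eq:fluxlimit}
\frac{\Theta(ts_j)}{\eps_js_j^\mu}\longrightarrow\Theta_N(t):=t^{-q}\int\chi(r/t)\,T(N)(\hat y,\hat y)\qquad(t>0).
\end{equation}
Our choice of $\chi$ makes $\Theta_N\equiv1$ when $N=D^2\psi_*$. The dilated metrics converge to the Euclidean one in $C^1_{\rm loc}$, so \eqref{eq:bianchi} gives $\Div T(N)=0$.

\medskip\noindent\emph{Bounded $\Lambda$.}
Take $\eps_j=s_j^{-\mu}$. By \eqref{eq:fluxlimit}, $\Theta_\infty$ is finite and $\Theta_N\equiv\Theta_\infty$. The Euclidean form of \eqref{eq:mono} is
\[
0=t\Theta_N'(t)=t^{-q}\int\chi(r/t)\big(\tr T(N)-q\,T(N)(\hat y,\hat y)\big).
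\]
Apply the equality case of Lemma~\ref{lem:T}(i) to the density of $N$ with respect to $\tr N$. It shows that $N=\beta N_{\hat y}$ for a nonnegative measure $\beta$. Then
\[
T(N)=\beta\Big((q-1)I+\frac nk\,\hat y\otimes\hat y\Big).
\]
The tangential part of $\Div T(N)=0$ says that $\beta$ is radial. The radial part says that $r\beta'+\frac nk\beta=0$. Therefore $N=\Theta_\infty D^2\psi_*$. Since $D^2\psi=N-\vartheta S$ is smooth and $\Theta_\infty>0$, the limit is regular.

\medskip\noindent\emph{Unbounded $\Lambda$.}
Take $\eps_j=\Lambda(s_j)s_j^{-\mu}$. By Lemma~\ref{lem:decay}(ii), \eqref{eq:sequence} holds with $\vartheta=0$, and $\Lambda(ts)/\Lambda(s)\to1$ as $s\to\infty$ for each $t>0$. So every limit satisfies $|\psi|\le r^{-\mu}$. We claim that
\begin{equation}\label{eq:record}
\liminf_{s\to\infty}\Theta(s)/\Lambda(s)\ge1.
\end{equation}

Given $s_j\to\infty$, let $\bar s_j\le s_j$ be a radius at which the supremum $\Lambda(s_j)$ is attained. Then $\bar s_j\to\infty$ and $\Lambda(\bar s_j)=\Lambda(s_j)$. A limit $\psi$ at the scales $\bar s_j$ has $|\psi|=1$ at some point of the unit sphere. The function $r^{-\mu}$ cannot touch $\psi$ from above, because its Laplacian is negative. Hence $\psi_*$ touches $\psi$ from below.

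Suppose that $\psi\not\equiv\psi_*$. Choose a closed ball $\ov B_R(z)\subset\R^n\setminus\{0\}$ meeting $\{\psi=\psi_*\}$ in a single boundary point $y_1$, and let $v=e^{-K|y-z|^2}-e^{-KR^2}$. Since $F(D^2\psi_*)>0$, for large $K$ we have $\langle F(D^2\psi_*),D^2v\rangle>0$ on a small closed ball around $y_1$. By Lemma~\ref{lem:elliptic}, $G(D^2\psi_*+\delta D^2v)>0$ there for small $\delta>0$. But $\psi-\psi_*-\delta v$ vanishes at $y_1$ and is positive on the boundary of that small ball when $\delta$ is small. Its interior minimum contradicts \eqref{eq:limit}.

Thus $\psi=\psi_*$, and $\Theta(\bar s_j)/\Lambda(s_j)\to1$ by \eqref{eq:fluxlimit}. Lemma~\ref{lem:flux} now gives \eqref{eq:record}.

Finally, let $\psi$ be a limit at arbitrary scales. By \eqref{eq:record}, $\Theta_N\ge1$. Let $h(r)\ge0$ be the spherical mean of $\psi-\psi_*$. Since $T(N)(\hat y,\hat y)=\Delta\psi-\partial_r^2\psi$, the inequality $\Theta_N\ge1$ reads
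\[
\frac d{dt}\int\chi(\tau)\tau^{n-3}h(t\tau)\,d\tau\ge0.
\]
The integral is nonnegative and tends to zero as $t\to\infty$, so it vanishes identically. Hence $\psi=\psi_*$, which is regular.
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm:main}}\label{sec:completion}

We use Savin's theorem \cite[Theorem~1.3]{S} in the following form. Let $\mathcal F(X,\zeta,y)$ be continuous and nondecreasing in $X$, with $\mathcal F(0,0,y)=0$. On $\{|X|,|\zeta|\le\delta\}\times B_1$, suppose that $\|\mathcal F\|_{C^2}\le K$ and $K^{-1}I\le D_X\mathcal F\le KI$. Then there are $c,C,\alpha>0$, depending only on $n,\delta,K$, such that every viscosity solution of $\mathcal F(D^2z,Dz,y)=0$ in $B_1$ with $|z|\le c$ satisfies $\|z\|_{C^{2,\alpha}(B_{1/2})}\le C$.

\begin{proposition}\label{prop:savin}
If $\psi_j$ has a regular limit $\psi$, then $\psi_j$ is smooth near the unit sphere for large $j$, and $\psi_j\to\psi$ there in every $C^l$.
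\end{proposition}

\begin{proof}
We follow \cite[Section~3.3]{QY}. Write \eqref{eq:scaled} as $G_j(D^2\psi_j,D\psi_j,y)=0$, and fix a ball $\Omega$ of radius $1/2$ centered on the unit sphere. Each $G_j$ is nondecreasing in the matrix variable. By Lemma~\ref{lem:elliptic} and \eqref{eq:coeff}, the $G_j$ are smooth and uniformly elliptic, for large $j$, on a fixed neighborhood of $\{(D^2\psi(y),D\psi(y),y):y\in\ov\Omega\}$. There they converge smoothly to $G(X+\vartheta S(y))$.

The linearization of the limit operator at $\psi$ is $z\mapsto\langle F(N),D^2z\rangle/\tr F(N)$. With zero boundary values it is an isomorphism from $C^{4,1/2}(\ov\Omega)$ onto $C^{2,1/2}(\ov\Omega)$. The implicit function theorem gives exact solutions $v_j$ of $G_j=0$ with $v_j\to\psi$ in $C^{4,1/2}(\ov\Omega)$.

The operators
\[
\mathcal F_j(X,\zeta,y)=G_j(D^2v_j+X,Dv_j+\zeta,y)
\]
satisfy Savin's hypotheses with common constants. The functions $z_j=\psi_j-v_j$ solve $\mathcal F_j=0$ and tend to zero uniformly. They are therefore bounded in $C^{2,\alpha}$ on a smaller ball, and tend to zero in $C^2$ there. Schauder estimates give smoothness and convergence of all derivatives. Finitely many such balls cover the sphere.
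\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under (c), we have \eqref{eq:taylor} with $d\ge\mu$. Under (a) or (b), use conformal normal coordinates \cite[Theorem~5.1]{LP}. After a conformal change, these satisfy $g_{ij}x^j=x^i$ and $\det g=1+O(|x|^5)$.

If $g=I+O(|x|^4)$, then (b) fails, so (a) holds and we may take $d=4\ge\mu$. Otherwise the first nonzero Taylor term $H$ of $g-I$ satisfies the hypotheses of Lemma~\ref{lem:normal}. In every case, either $d\ge\mu$, or $d<\mu$ and \eqref{eq:S} holds.

Suppose first that $A_{g_u}=0$ for large $r$. Then $U=e^{-(n-2)\phi/2}-1$ solves the linear equation $\Delta_{\tilde g}U=\frac{n-2}{4(n-1)}R_{\tilde g}(1+U)$. So $\phi$ is smooth, and Schauder estimates and Lemma~\ref{lem:decay}(i) give
\begin{equation}\label{eq:symbol}
r^l|D^l\phi|\le C_l\,r^{-\kappa}\qquad(l\ge0).
\end{equation}

Otherwise, by Proposition~\ref{prop:weyl} or~\ref{prop:mass}, every sequence $s_j\to\infty$ has a subsequence with a regular limit. Along it, Proposition~\ref{prop:savin} shows that $\phi$ is smooth near $\{r=s_j\}$, with $s_j^l|D^l\phi|\le C_l\eps_j$ there. Also $N_j\to N$ uniformly on the unit sphere, where $F(N)>0$. As the sequence was arbitrary, $\phi$ is smooth for large $r$, and \eqref{eq:symbol} and \eqref{eq:gap} hold.

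The conformal change that we made is smooth, $d_g(\cdot,p)^2$ is smooth near $p$, and $\kappa<1$. So \eqref{eq:symbol} becomes \eqref{eq:est} in the coordinates $x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

We work on the fixed set of a group of isometries, as Lempert and Vivas \cite{LV} did to exclude smooth geodesics of K\"ahler metrics.

\subsection{The metric}

Write $y=(y',y'')\in\R^2\times\R^{n-2}$, $\rho=|y''|$ and $\Pi=\{\rho=0\}$. Latin indices $a,b$ range over $1,2$, and Greek indices over $3,\dots,n$. Let
\[
L(y)=\diag(y_2,\ y_1-y_2),\qquad Q=r^{-10}L.
\]
Take a smooth function $\chi_0(r)$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. For small $\tau>0$, define
\[
g=\frac4{(1+r^2)^2}\Big(|dy|^2-\tau\chi_0\,\rho^2Q_{ab}\,dy^ady^b\Big).
\]
With $x=y/r^2$ and $\omega^a=|x|^2dx^a-2x^a\,x\cdot dx$, we have
\[
r^{-4}\rho^2Q_{ab}\,dy^ady^b=|x''|^2L_{ab}(x)\,\omega^a\omega^b.
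\]
This has polynomial coefficients of degree $7$. So $g$ extends smoothly to $S^n$ and tends to the round metric as $\tau\to0$. In particular $A_g>0$.

Let $u$ be the Green's function with its pole at $p=\{x=0\}$. By uniqueness, $u$ is invariant under $O(n-2)$. After a dilation of $y$, we are in the setting of Section~\ref{sec:dilation}, with $d=7$, $\tilde H=-\rho^2Q\oplus0$ and $\tilde g=I+\tilde H$ for large $r$.

\begin{lemma}\label{lem:small}
If $n\ge11k$, every limit with $\eps_j=s_j^{-7}$ satisfies $|\psi|\le C_1\frac kn\,r^{-7}$, where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. The entries of $\tilde H$ are fixed smooth functions of $(y',\rho^2)$. On the unit sphere their Hessians are therefore bounded in operator norm, and their Laplacians are $O(n)$. The linearized Ricci tensor is $-\frac12\Delta\tilde H$ plus a matrix of bounded operator norm, and its trace is $O(n)$. Hence, for $r=1$,
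\[
\pm S\ge-C(e_1\otimes e_1+e_2\otimes e_2)-\frac CnI.
\]
By \eqref{eq:radial}, $G(\pm S)\ge-C_1\frac kn r^{-9}$ and $G(-D^2r^{-7})=7(1-\frac{9k}n)r^{-9}\ge r^{-9}$. So $V=C_1\frac knr^{-7}$ satisfies $G(S-D^2V)\ge0\ge G(S+D^2V)$. Now apply Lemma~\ref{lem:comparison} twice.
\end{proof}

On $\Pi$, write $\cof X=(\tr X)I-X$ for $2\times2$ symmetric matrices, and set
\[
Q_n=Q-\frac{\tr Q}{n-1}I,\qquad Z_n=\Div\cof Q_n.
\]
As $n\to\infty$, these converge smoothly near $(1,0)$ to $Q$ and to
\[
Z=r^{-12}\big(-9y_1^2+10y_1y_2+y_2^2,\ y_1^2-9y_2^2\big).
\]
At $(1,0)$ we have $Z=(-9,1)$, and the orthogonal vector $\xi=(1,9)$ gives $\xi\cdot D_\xi Z=90$. Near this point, $Q>0$ for $y_2>0$, while $Q_{11}<0$ for $y_2<0$.

We can therefore fix $\delta>0$, an open disc $\mathcal D\subset\Pi$ centered at $(1,0)$, and closed discs $\mathcal D_\pm\subset\mathcal D$ with centers $z_\pm$ and radius $r_1$, all independent of $n$ and $k$, such that for large $n$
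\begin{gather}
Q_n\ge3\delta I\ \text{ on }\mathcal D_+,\qquad (Q_n)_{11}\le-3\delta\ \text{ on }\mathcal D_-,\label{eq:signs}\\
|Z_n|\ge\delta,\qquad \xi\cdot D_\xi Z_n\ge\delta\ \text{ for unit }\xi\perp Z_n,\qquad\text{on }\mathcal D.\label{eq:Z}
\end{gather}
Choose $C_0$ so that $n\ge C_0k$ ensures these conditions and, by Lemma~\ref{lem:small}, $|\psi|\le\delta r_1^2/4$ on $\mathcal D$.

\subsection{Failure of smoothness}

Suppose that $u$ is smooth for large $r$. Take $\eps=\eps_j$ with $j$ large, and consider the dilated metrics
\[
g^0=|dy|^2-\eps\rho^2Q_{ab}\,dy^ady^b,\qquad \hat g=e^{-2\eps\psi_j}g^0.
\]
By symmetry, $\eps\psi_j=f(y')+\frac12f_2(y')\rho^2+O(\rho^4)$ near $\mathcal D$. Likewise the components of $A_{\hat g}$ have the form
\[
A_{ab}=P_{ab}(y')+O(\rho^2),\quad
A_{a\alpha}=w_a(y')y_\alpha+O(\rho^3),\quad
A_{\alpha\beta}=m(y')\delta_{\alpha\beta}+O(\rho^2).
\]
Let $P^0,w^0,m^0$ be the same quantities for $g^0$. Below, terms $O(\eps)$ and $O(\eps^2)$ have constants independent of $j$. Lemma~\ref{lem:gradient} gives $Df=O(\eps)$.

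\medskip\noindent\emph{Identities on the plane.}
On $\Pi$ the Christoffel symbols of $g^0$ vanish, and its Ricci tensor is $(n-2)\eps Q\oplus\eps(\tr Q)I$. Together with the contracted Bianchi identity, this gives
\[
P^0=\eps Q_n,\qquad m^0=\frac{\eps\tr Q}{(n-1)(n-2)},\qquad (n-2)(w^0-Dm^0)=\eps Z_n.
\]
We also have $\Gamma^b_{a\alpha}=-\eps Q_{ab}y_\alpha+O(\rho^3)$ and $\Gamma^\beta_{a\alpha}=0$. The transformation law used in \eqref{eq:phi} now yields
\begin{equation}\label{eq:Pmw}
\begin{gathered}
P=P^0+D^2f+Df\otimes Df-\tfrac12|Df|^2I,\\
m=m^0+f_2-\tfrac12|Df|^2,\qquad w=w^0+Df_2+\eps Q\,Df+f_2Df.
\end{gathered}
\end{equation}
Eliminating $f_2$, we obtain
\begin{equation}\label{eq:w}
w=Dm+(P+mI)Df+c,\qquad c:=\frac{\eps Z_n}{n-2}+(\eps Q-P^0-m^0I)Df.
\end{equation}
By \eqref{eq:Z}, $c=\frac\eps{n-2}(Z_n+O(\eps))$ does not vanish on $\mathcal D$. Since $\Div\cof D^2f=0$, the first line of \eqref{eq:Pmw} also gives
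\begin{equation}\label{eq:cof}
\Div\cof P=\eps Z_n-(\tr P-\tr P^0)Df.
\end{equation}

\medskip\noindent\emph{Consequences of the equation.}
Let $\lambda_1\ge\lambda_2$ be the eigenvalues of $P$, so that $\diag(\lambda_1,\lambda_2,m,\dots,m)\in\partial\Gamma_k$. Restricting twice to hyperplanes gives $m\ge0$, because $k\ge3$. If $m=0$, then $\sigma_1,\sigma_2\ge0$ imply $\lambda_2\ge0$. If $m>0$, then $\sigma_k=0$ forces $\lambda_2<0$. In the latter case, divide $\sigma_k=0$ by $m^{k-2}$. With $\lambda_2^\pm=\max\{\pm\lambda_2,0\}$, we get in both cases
\begin{equation}\label{eq:m}
m\left[\binom{n-2}km+\binom{n-2}{k-1}(\lambda_1+\lambda_2)\right]=\binom{n-2}{k-2}\lambda_1\lambda_2^-.
\end{equation}

Next let $\xi\in\R^2$ be a unit vector. At the point $(y',\rho,0,\dots,0)$, the restriction of $(g^0)^{-1/2}A_{\hat g}(g^0)^{-1/2}$ to the hyperplane $\R\xi\oplus\R^{n-2}$ lies in $\ov\Gamma_2$. By \eqref{eq:trace},
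$\rho|w\cdot\xi|\le P(\xi,\xi)+(n-2)m+C\rho^2$ for small $\rho$.
Taking $\rho$ to be a small multiple of $|w\cdot\xi|$ gives
\begin{equation}\label{eq:mixed}
(w\cdot\xi)^2\le C\big(P(\xi,\xi)+(n-2)m\big).
\end{equation}
This constant may depend on $j$, which will not matter.

\medskip\noindent\emph{A transition point.}
For large $j$, $|f|<\eps\delta r_1^2/2$ on $\mathcal D_\pm$. So $f+\eps\delta|y'-z_+|^2$ has an interior minimum in $\mathcal D_+$. There $P>0$, by \eqref{eq:signs} and \eqref{eq:Pmw}. In the same way, $P_{11}<0$ at an interior maximum of $f-\eps\delta|y'-z_-|^2$ in $\mathcal D_-$. Thus $\lambda_2$ takes both signs in $\mathcal D$.

Let $U=\{\lambda_2>0\}\cap\mathcal D$. Since $\mathcal D$ is connected, there is a point $y_*\in\mathcal D$ in the closure of both $U$ and $\mathcal D\setminus\ov U$. At $y_*$ we have $\lambda_2=m=0$, and $Dm=0$ because $m\ge0$. If $P(y_*)=0$, then \eqref{eq:mixed} gives $w=0$, and \eqref{eq:w} gives $c=0$, which is false. Hence $\lambda_1(y_*)>0$. Near $y_*$ the eigenvalues are therefore smooth, and $\lambda_2$ has a smooth unit eigenvector field $\xi$.

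By \eqref{eq:m}, $\lambda_2^-$ is smooth near $y_*$, and so is $\lambda_2^+=\lambda_2+\lambda_2^-$. The functions $m$ and $\lambda_2^-$ vanish on the open set $U$, while $\lambda_2^+$ vanishes on the open set $\mathcal D\setminus\ov U$. Hence $m$ and $\lambda_2$ vanish to infinite order at $y_*$. By \eqref{eq:mixed}, so does $w\cdot\xi$. By \eqref{eq:w}, so does
\[
c\cdot\xi=w\cdot\xi-D_\xi m-(\lambda_2+m)D_\xi f.
\]

\medskip\noindent\emph{The contradiction.}
We compute at $y_*$. Since $P\xi=0$, \eqref{eq:Pmw} gives $D^2f\,\xi=O(\eps)$. Therefore $D_\xi c=\frac\eps{n-2}(D_\xi Z_n+O(\eps))$. Also $\xi\cdot Z_n=O(\eps)$, because $c\cdot\xi=0$. Let $\eta=c/|c|$. From $D_\xi(c\cdot\xi)=0$ and \eqref{eq:Z},
\begin{equation}\label{eq:curv}
\eta\cdot D_\xi\xi=-\frac{\xi\cdot D_\xi c}{|c|}\le-\delta'
\end{equation}
for large $j$, with $\delta'>0$ independent of $j$.

On the other hand, $\cof P=\lambda_1\,\xi\otimes\xi$ to infinite order at $y_*$, and $\eta\perp\xi$. The $\eta$-component of \eqref{eq:cof} is thus
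\[
\lambda_1\big(\eta\cdot D_\xi\xi+\eta\cdot Df\big)=\eps|Z_n|+O(\eps^2).
\]
For large $j$ the right side is positive. The left side is negative, by \eqref{eq:curv} and $Df=O(\eps)$. This contradiction proves Theorem~\ref{thm:counter}.\qed

\begin{remark}\label{rem:two}
The assumption $k\ge3$ was used for $m\ge0$ and for \eqref{eq:mixed}. When $k=2$, replace the plane $\Pi$ by a line and take $Q=r^{-8}$, so that $d=6$ and $P^0=\eps Q$. The proof of Lemma~\ref{lem:small} still applies. So, if $n$ is large and $u$ is smooth near $p$, the minimum argument above gives points tending to $p$ at which $P>0$. At these points $\diag(P,m,\dots,m)\in\partial\Gamma_2$ forces $m=0$, so $A_{g_u}\ne0$ and $F^{11}=0$. The last conclusion of Theorem~\ref{thm:main} therefore cannot hold for all metrics when $k=2$ either. We do not know whether smoothness itself can fail for $k=2$.
\end{remark}

\section*{Declaration on the use of artificial intelligence}

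This paper was written by an AI system. Its proofs have not been independently checked.

\end{document}
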